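\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rd}{{\mathbb R^3}}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\indiq}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\vip}{\vskip.2cm}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of chaos for the Landau equation]
{A short proof of propagation of chaos for the Landau equation with moderately soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournier and Hauray proved that a system of $N$ diffusing particles converges to the 3D Landau equation
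for all $\gamma\in(-2,0)$. We give a short proof of their theorem, based on the synchronous coupling and one
Gr\"onwall estimate. The coupling cost of each particle is multiplied by an explicit bounded weight, whose It\^o
drift absorbs the singularity of the interaction. This works even for aligned particles, because no eigenvalue
of the diffusion matrix exceeds half of its trace. We use no entropy, ellipticity, perturbed system or
compactness argument, and the entropy assumption on the particles is removed. The same estimate gives the rate
$N^{-1/2}$ in squared Wasserstein distance for all $\gamma\in(-2,0)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Landau equation}
Throughout, $\gamma\in(-2,0)$ and $\lambda=2+\gamma\in(0,2)$. For $z\in\rd\setminus\{0\}$, let $\Pi(z)$ be
the orthogonal projection onto $z^\perp$ and put
\[
a(z)=|z|^{\lambda}\Pi(z),\qquad \sigma(z)=|z|^{\lambda/2}\Pi(z),\qquad b(z)=-2|z|^\gamma z .
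\]
All three are set to $0$ at the origin. For a probability measure $\mu$ on $\rd$, we write
$a(\mu,\cdot)=a\star\mu$, $b(\mu,\cdot)=b\star\mu$ and $\sigma(\mu,\cdot)=(a\star\mu)^{1/2}$.
The velocity distribution $f_t$ of a spatially homogeneous plasma is modelled by the Landau equation
\begin{equation}\label{landau}
\partial_t f_t(v)=\frac12\diver_v\big(a(f_t,v)\nabla f_t(v)-b(f_t,v)f_t(v)\big).
\end{equation}

\subsection{Some notation}
We set $\jp v=1+|v|$ and $m_q(\mu)=\int|v|^q\mu(dv)$. For matrices, $A:B=\Tr(AB^*)$ and $\|A\|^2=A:A$.
The Wasserstein distance of order $p$ is $\cW_p$. We denote by $d$ the Kantorovich distance on $\cP(\rd)$ for the
cost $1\land|x-y|$, and by $d_T$ the one on $\cP(C([0,T],\rd))$ for the cost $1\land\sup_{[0,T]}|x-y|$.
Both metrize weak convergence \cite[Corollary 6.13]{V}.

\vip
For $\eta\in(0,1)$, let $\phi_\eta$ be the uniform probability density on the ball $B(0,\eta)$, and let
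\[
a_\eta=a\star\phi_\eta,\qquad b_\eta=b\star\phi_\eta,\qquad |z|_\eta=(|z|^2+\eta^2)^{1/2}.
\]
We define $a_\eta(\mu,\cdot)=a_\eta\star\mu$, $b_\eta(\mu,\cdot)=b_\eta\star\mu$ and
$\sigma_\eta(\mu,\cdot)=(a_\eta\star\mu)^{1/2}$. Note that $b_\eta$ is odd.

\vip
Exchangeable families $(Y^N_1,\dots,Y^N_N)$ in a Polish space are called \emph{$g$-chaotic} if
$N^{-1}\sum_i\delta_{Y^N_i}$ converges weakly to $g$, in probability. Equivalently, $(Y^N_1,\dots,Y^N_k)$
converges in law to $g^{\otimes k}$ for each $k$, see \cite[Proposition 2.2]{S}.

\subsection{The particle system and the nonlinear process}
Let $N\ge2$ and $\eta_N\in(0,1)$. Let $B_1,\dots,B_N$ be independent 3D Brownian motions, independent of the
initial velocities. The system studied by Fournier and Hauray \cite{FH} is
\begin{equation}\label{ps}
dV^N_i(t)=b_{\eta_N}(\mu^N_t,V^N_i(t))\,dt+\sigma_{\eta_N}(\mu^N_t,V^N_i(t))\,dB_i(t),
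\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{V^N_j(t)}.
\end{equation}
For fixed $N$ and $\eta_N$, its coefficients are globally Lipschitz, by Lemmas \ref{sqrt}-(ii) and
\ref{ker}-(ii) below. It thus has a unique strong solution, which is exchangeable if the initial condition is.

\vip
The expected limit is the nonlinear process
\begin{equation}\label{nsde}
d\cV(t)=b(f_t,\cV(t))\,dt+\sigma(f_t,\cV(t))\,dB(t),\qquad f_t=\text{law of }\cV(t),
\end{equation}
whose marginals solve \eqref{landau} weakly. We fix a continuous solution $\cV$, call $Q$ its law, set
\[
J_t=1+\sup_{v\in\rd}\int_\rd|v-w|^\gamma f_t(dw),
\]
and assume that
\begin{equation}\label{H}\tag{H}
f_0\text{ is not a Dirac mass, and for all }T>0,\quad \sup_{[0,T]}m_2(f_t)+\int_0^TJ_t\,dt<\infty.
\end{equation}

In \cite{FH}, $f_0$ has finite entropy and finite moments of orders $2$ and $q>\gamma^2/(2+\gamma)$.
The limit $f$ is the solution of Fournier and Gu\'erin \cite[Corollary 1.4]{FG}, and $\cV$ is the solution to
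\eqref{nsde} with these marginals. By definition, $m_2(f_t)$ is locally bounded and
$f\in L^1_{loc}([0,\infty),L^r(\rd))$ for some $r>3/(3+\gamma)$. Since $J_t\le C(1+\|f_t\|_{L^r})$ by H\"older's
inequality, \eqref{H} holds in that setting. We will use nothing else about the limit.

\subsection{A convergence result without rate}

\begin{thm}\label{main}
Let $\gamma\in(-2,0)$, assume \eqref{H}, and let $\eta_N\to0$. Suppose that $(V^N_i(0))_{i\le N}$ is exchangeable and
$f_0$-chaotic, with $\sup_N\E[|V^N_1(0)|^2]<\infty$. Then the trajectories $((V^N_i(t))_{t\ge0})_{i\le N}$ are
$Q$-chaotic, and $(\mu^N_t)_{t\ge0}$ converges in probability to $(f_t)_{t\ge0}$ in $C([0,\infty),\cP(\rd))$.
\end{thm}

This contains the main theorem of Fournier and Hauray, \cite[Theorem 1.8]{FH}. There, the initial laws of the
particles are also required to have a uniformly bounded normalized entropy and moment of order $q$.

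\subsection{A convergence result with rate}

\begin{thm}\label{rate}
Let $\gamma\in(-2,0)$, assume \eqref{H}, and suppose that $m_q(f_0)<\infty$ for some $q>4$. For each $T>0$, there is
a constant $C$ such that for all $N\ge2$, all $\eta_N\in(0,1)$ and all square-integrable initial conditions in
\eqref{ps},
\[
\sup_{t\in[0,T]}\E\big[\cW_2^2(\mu^N_t,f_t)\big]\le C\Big(\E\big[\cW_2^2(\mu^N_0,f_0)\big]+N^{-1/2}+\eta_N^2\Big).
\]
\end{thm}

This contains the other propagation of chaos result of that paper, \cite[Theorem 1.6]{FH}, which assumes
$\gamma\in(-1,0)$, $q\ge8$ and $\eta_N<N^{-1/3}$, and has an additional error $N^{-(1-6/q)(2+2\gamma)/3}$.
We know of no earlier rate for \eqref{ps} when $\gamma\le-1$.

\subsection{Comments}
The only earlier proof of trajectorial chaos for \eqref{ps} with $\gamma\in(-2,0)$ that we know is that of
\cite{FH}. It bounds a weighted Fisher information by the entropy dissipation, carries this bound to the limit
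points of a martingale problem, and concludes by a uniqueness theorem. As ellipticity fails for aligned particles,
it also needs a geometric study of such configurations and a perturbed system.

\vip
Later works on soft potentials mostly concern Kac's conservative system. See Feng and Wang \cite{FW1,FW2},
Tabary \cite{T} and Du \cite{D} for the Landau equation, including the Coulomb case, and Fournier and Mischler
\cite{FM} and Liu, Xu and Zhang \cite{LXZ} for the Boltzmann equation. They rely on Fisher information bounds,
and do not cover the system \eqref{ps} or the initial data of \cite{FH}. Our argument, for its part, does not
reach $\gamma\le-2$.

\vip
Here is the idea. We drive copies $W_i$ of $\cV$ by the Brownian motions $B_i$, as in \cite{S} and, for
$\gamma=0$, in \cite{F}. The drift of $|V_i-W_i|^2$ then contains the singular terms
$|V_i-W_i|^2|V_i-V_j|^\gamma$; the same terms are identified in \cite{LXZ} as the obstacle to a rate for the
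Boltzmann equation with $\gamma\le-1$. Now $a(z)$ is a multiple of a projection of rank two, so every average
$A$ of such matrices satisfies
\begin{equation}\label{half}
0\le A\le\tfrac12(\Tr A)\,I .
\end{equation}
Thus $A:D^2|z|^\theta\ge\frac12\theta^2|z|^{\theta-2}\Tr A$ for $\theta\in(0,2)$, even if $A$ is degenerate.
For $\theta=\lambda/2$, this is more singular than $|z|^\gamma$. We therefore multiply the cost of particle $i$
by a bounded weight built from the quantities $1-|V_i-V_j|^{\lambda/2}$. Its drift absorbs all the singular terms.

\vip
Several ingredients are borrowed. Fournier and Jourdain \cite{FJ} apply It\^o's formula to a small power of the
distance between two Keller--Segel particles. Weights that decrease where a Lipschitz bound is bad are used by
Bresch and Jabin \cite{BJ}, and weights made of a local and a global interaction potential by Bressan, Liu and
Yang \cite{BLY}. Lemma \ref{sqrt} is, up to constants, due to Powers and St{\o}rmer \cite{PS} and to Araki and
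Yamagami \cite{AY}. The optimal matching of the initial velocities comes from \cite{HM} and
\cite[Appendix A]{FH}. What we believe to be new is the use of \eqref{half} to build a weight that closes the
coupling estimate.

\subsection{Plan of the paper}
Section \ref{secreg} gathers elementary bounds on the coefficients and on $\cV$. The coupling is set up in
Section \ref{seccoup}. The weight and the main estimate are in Section \ref{secw}, and both theorems are deduced in
Section \ref{secend}.

\vip
From now on, $T>0$ is fixed and $t\in[0,T]$. Constants $C$ depend only on $\gamma$, $T$, $Q$ and $q$, never on $N$,
$\eta_N$ or the initial condition of \eqref{ps}. Any further dependence is shown by a subscript.

\section{Regularity estimates}\label{secreg}

\subsection{Square roots}

\begin{lem}\label{sqrt}
Let $A,B$ be nonnegative symmetric $3\times3$ matrices.

(i) We have $\|A^{1/2}-B^{1/2}\|^2\le\sqrt3\,\|A-B\|$.

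(ii) If $A=\int s^2\,dm$ and $B=\int\tilde s^2\,dm$, for a probability measure $m$ and two functions $s,\tilde s$
valued in symmetric matrices, then $\|A^{1/2}-B^{1/2}\|^2\le9\int\|s-\tilde s\|^2dm$.
\end{lem}

\begin{proof}
Take orthonormal bases with $A^{1/2}e_k=x_ke_k$ and $B^{1/2}\tilde e_l=y_l\tilde e_l$, and put
$\omega_{kl}=e_k\cdot\tilde e_l$. Then
\[
\|A^{1/2}-B^{1/2}\|^2=\sum_{k,l}(x_k-y_l)^2\omega_{kl}^2,\qquad e_k\cdot(A-B)\tilde e_l=(x_k^2-y_l^2)\omega_{kl}.
\]
Point (i) follows from $(x_k-y_l)^2\le|x_k^2-y_l^2|$, the Cauchy--Schwarz inequality and $\sum\omega_{kl}^2=3$.
For (ii), write $s^2-\tilde s^2=s(s-\tilde s)+(s-\tilde s)\tilde s$. Since $\int|se_k|^2dm=x_k^2$ and
$\int|\tilde s\tilde e_l|^2dm=y_l^2$, the Cauchy--Schwarz inequality gives
\[
|x_k^2-y_l^2|\,|\omega_{kl}|\le(x_k+y_l)\Big(\int\|s-\tilde s\|^2dm\Big)^{1/2}.
\]
Hence each of the nine terms $(x_k-y_l)^2\omega_{kl}^2$ is at most $\int\|s-\tilde s\|^2dm$.
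\end{proof}

\subsection{The coefficients}

\begin{lem}\label{ker}
Let $x,y\in\rd$ and $\eta\in(0,1)$.

(i) We have $|x|^\lambda\le\Tr a_\eta(x)\le C|x|_\eta^\lambda$ and $|b_\eta(x)|\le C|x|_\eta^{1+\gamma}$, whence
$|b_\eta(x)|^2\le C(|x|_\eta^\gamma+|x|_\eta^\lambda)$.

(ii) With $k=|x|_\eta^\gamma+|y|_\eta^\gamma$, we have $|b_\eta(x)-b_\eta(y)|\le Ck|x-y|$ and
\[
\int\|\sigma(x-u)-\sigma(y-u)\|^2\phi_\eta(u)du\le C\min\{k|x-y|^2,|x-y|^\lambda\}.
\]

(iii) Under \eqref{H}, whenever $J_t<\infty$,
\begin{align*}
\Tr a(f_t,x)&\le C\jp x^\lambda, & |b(f_t,x)|^2&\le C(J_t+\jp x^\lambda),\\
\|\sigma(f_t,x)-\sigma(f_t,y)\|^2&\le CJ_t|x-y|^2, & |b(f_t,x)-b(f_t,y)|&\le CJ_t|x-y|,\\
\|\sigma_\eta(f_t,x)-\sigma(f_t,x)\|^2&\le CJ_t\eta^2, & |b_\eta(f_t,x)-b(f_t,x)|&\le CJ_t\eta .
\end{align*}
\end{lem}

\begin{proof}
Separating the cases $|x|\ge2\eta$ and $|x|<2\eta$, we see that
\begin{equation}\label{moll}
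\int|x-u|^{\alpha}\phi_\eta(u)du\le C|x|_\eta^\alpha\qquad\text{for }\alpha\in[-2,2].
\end{equation}
This gives the upper bounds in (i), because $\gamma<2+2\gamma<\lambda$. For the lower bound, use that
$\Tr a(z)=2|z|^\lambda$ and that $|x-u|\ge|x|$ on the half-ball where $u\cdot x\le0$.

\vip
The functions $b$ and $\sigma$ are smooth away from $0$ and homogeneous of degrees $1+\gamma$ and
$1+\gamma/2=\lambda/2$. Therefore
\begin{equation}\label{lip}
\begin{gathered}
|b(x)-b(y)|\le C|x-y|(|x|^\gamma+|y|^\gamma),\\
\|\sigma(x)-\sigma(y)\|^2\le C\min\big\{|x-y|^2(|x|^\gamma+|y|^\gamma),|x-y|^\lambda\big\}.
\end{gathered}
\end{equation}
Indeed, if $|x-y|\le\frac12\max\{|x|,|y|\}$, use the mean value inequality; otherwise, bound the values at $x$
and at $y$ separately. Point (ii) follows from \eqref{lip} and \eqref{moll}.

\vip
The first line of (iii) follows from $|b(z)|^2\le4(|z|^\gamma+|z|^\lambda)$ and the bound on $m_2(f_t)$. For the
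second and third lines, integrate \eqref{lip} against $f_t(dw)$ and $f_t(dw)\phi_\eta(u)du$ respectively, using
Lemma \ref{sqrt}-(ii) for $\sigma$.
\end{proof}

\subsection{The nonlinear process}
We measure the distance from $\mu\in\cP(\rd)$ to the Dirac masses by
\[
\rho(\mu)=\inf_{v\in\rd}\int(1\land|v-w|)^2\mu(dw).
\]
This functional is $2$-Lipschitz for $d$. It vanishes only at Dirac masses, since
$\iint(1\land|v-w|)^2\mu(dv)\mu(dw)\le4\rho(\mu)$. By Lemma \ref{ker}-(i) and $(1\land|z|)^2\le|z|^\lambda$,
\begin{equation}\label{trace}
\Tr a(\mu,v)\ge\rho(\mu)\quad\text{and}\quad\Tr a_\eta(\mu,v)\ge\rho(\mu)\qquad\text{for all }v\in\rd.
\end{equation}

\begin{lem}\label{nl}
Assume \eqref{H}.

(i) For any Brownian motion $B$ and independent initial value with law $f_0$, the equation
$dW=b(f_t,W)dt+\sigma(f_t,W)dB$ has a unique strong solution. Its law is $Q$.

(ii) If $q\ge2$ and $m_q(f_0)<\infty$, then $\E[\sup_{[0,T]}|\cV|^q]<\infty$.

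(iii) There is $\kappa>0$ such that $\rho(f_t)\ge3\kappa$ for all $t\in[0,T]$.
\end{lem}

\begin{proof}
By Lemma \ref{ker}-(iii), the coefficients are Lipschitz with linear growth, the constants being integrable in time
for the drift and square-integrable for the diffusion. As $\cV$ solves the same equation, (i) and (ii) are
standard.

\vip
For (iii), let $\cV'$ be an independent copy of $\cV$, and note that $\E[|b(\cV(t)-\cV'(t))|^2]\le CJ_t$.
Since $b$ is odd and $z\cdot b(z)+\Tr a(z)=0$, It\^o's formula and the exchange of $\cV$ and $\cV'$ show that
$\E[\cV(t)]$ and $\E[|\cV(t)|^2]$ are constant. So no $f_t$ is a Dirac mass, and the continuous function
$t\mapsto\rho(f_t)$ is positive.
\end{proof}

\section{The coupling}\label{seccoup}

We treat both theorems together. For Theorem \ref{main}, we take $p=2+\gamma/2$ and $q=2$. For Theorem \ref{rate},
we take $p=2$ and $q>4$ as in the statement. In both cases, $\max\{1,\lambda\}<p\le2$.

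\vip
We fix $N$, write $\eta=\eta_N$, and usually omit $N$ and $t$. A bar denotes an average over the particles:
$\bar x=N^{-1}\sum_ix_i$ and $\overline{xy}=N^{-1}\sum_ix_iy_i$. For an It\^o process $X$, we denote by $\cL X$
its drift, so that $X-\int_0^\cdot\cL X\,dt$ is a local martingale.

\subsection{Construction}
Let $\xi_1,\dots,\xi_N$ be i.i.d.\ with law $f_0$ and independent of everything else, and include them in the
initial $\sigma$-field $\cF_0$. Choose an $\cF_0$-measurable permutation $\pi$ that minimizes
$\sum_i|V_i(0)-\xi_{\pi(i)}|^p$, and solve
\[
dW_i=b(f_t,W_i)dt+\sigma(f_t,W_i)dB_i,\qquad W_i(0)=\xi_{\pi(i)}.
\]
The family $(B_{\pi^{-1}(k)})_{k\le N}$ is again a Brownian motion independent of $\cF_0$. By Lemma \ref{nl}-(i),
the paths $W_{\pi^{-1}(k)}$ are i.i.d.\ with law $Q$. Hence \emph{in the law of any symmetric function of
$W_1,\dots,W_N$, we may treat these paths as i.i.d.} We set
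\[
\nu_t=\frac1N\sum_i\delta_{W_i(t)},\qquad Z_i=V_i-W_i,\qquad c_i=c(Z_i),\quad\text{where}\quad
c(z)=(1+|z|^2)^{p/2}-1.
\]
The cost $c(z)$ is comparable to $\min\{|z|^2,|z|^p\}$. Also, $|\nabla c(z)|$ increases with $|z|$ and is
comparable to $\min\{|z|,|z|^{p-1}\}$. Consequently,
\begin{equation}\label{cost}
\|D^2c\|\le C,\qquad|\nabla c(z)|^2\le Cc(z),\qquad|\nabla c(z)||z'|+c(z-z')\le C(c(z)+c(z')).
\end{equation}
Since $c(z)\le|z|^p$, and since optimal transport between two $N$-point empirical measures is achieved by a
permutation, we have $\bar c(0)\le\cW_p^p(\mu_0,\nu_0)$.

\subsection{Two laws of large numbers}
Put $P^N=N^{-1}\sum_i\delta_{W_i}$, $S=N^{-1}\sum_i\sup_{[0,T]}|W_i|^2$ and $R=1+\E[S]$. We also introduce the event
\[
\Omega_N=\big\{S<R\ \text{ and }\ \rho(\nu_t)>2\kappa\text{ for all }t\in[0,T]\big\}
\]
and the sampling error
\[
e(t)=\frac1N\sum_i\Big(J_t^{-1}|b_\eta(\nu_t,W_i)-b(f_t,W_i)|^2+\|\sigma_\eta(\nu_t,W_i)-\sigma(f_t,W_i)\|^2\Big).
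\]

\begin{lem}\label{lln}
(i) As $N\to\infty$, $d_T(P^N,Q)\to0$ in probability and $\Pr(\Omega_N^c)\to0$. If $q>4$, then
$\Pr(\Omega_N^c)\le C/N$ and $\E[|S-\E[S]|]\le CN^{-1/2}$.

(ii) With $\alpha=\min\{1/2,1-\lambda/q\}>0$, we have $\int_0^T\E[e(t)]dt\le C(\eta^2+N^{-\alpha})$.
\end{lem}

\begin{proof}
All these quantities are symmetric, so we may assume that the $W_i$ are i.i.d.

\vip
(i) For $x>0$, the ball $\{P:d_T(P,Q)<x\}$ is a weak neighbourhood of $Q$. It thus contains a set
$\{P:\max_{k\le n}|P(g_k)-Q(g_k)|<1\}$ with $g_1,\dots,g_n$ bounded and continuous. Chebyshev's inequality gives
$\Pr(d_T(P^N,Q)\ge x)\le C_x/N$. Moreover, $d_T(P^N,Q)<\kappa/2$ implies $\rho(\nu_t)>2\kappa$ on $[0,T]$.
Finally, by Lemma \ref{nl}-(ii), $S$ is an average of i.i.d.\ integrable variables, which are square-integrable
if $q>4$.

\vip
(ii) By the last line of Lemma \ref{ker}-(iii), replacing $b(f_t,\cdot)$ and $\sigma(f_t,\cdot)$ by
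$b_\eta(f_t,\cdot)$ and $\sigma_\eta(f_t,\cdot)$ costs $CJ_t\eta^2$. Next, recall from \cite{vBE} that
$\E[|\sum_jX_j|^\ell]\le2\sum_j\E[|X_j|^\ell]$ for independent centered real variables and $\ell\in[1,2]$.
Applying this conditionally on $W_1$, to an entry $h$ of $b_\eta$ or $a_\eta$, we get
\[
\E\big[|h\star\nu_t(W_1)-h\star f_t(W_1)|^\ell\big]\le CN^{1-\ell}\big(|h(0)|^\ell+\E[|h(W_1-W_2)|^\ell]\big).
\]
For $b_\eta$, take $\ell=2$: by Lemma \ref{ker}-(i), the right side is at most $CJ_t/N$. For $a_\eta$, take
$\ell=\min\{2,q/\lambda\}$: the right side is at most $CN^{1-\ell}$, so that
$\E[\|a_\eta(\nu_t,W_1)-a_\eta(f_t,W_1)\|]\le CN^{1/\ell-1}=CN^{-\alpha}$. We conclude with Lemma \ref{sqrt}-(i).
\end{proof}

\subsection{The drift of the cost}
Fix $\delta>0$, independent of $N$, so small that $\bar c<\delta$ implies $N^{-1}\sum_i1\land|Z_i|\le\kappa/2$.
We work up to the stopping time
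\[
\tau=T\land\inf\{t\ge0:\ \rho(\nu_t)\le2\kappa\ \text{ or }\ m_2(\nu_t)\ge R\ \text{ or }\ \bar c(t)\ge\delta\}.
\]
For $t<\tau$, we have $d(\mu_t,\nu_t)\le\kappa/2$, whence $\rho(\mu_t)\ge\kappa$. We also have
$m_\lambda(\mu_t)\le C$, because $|V_i|^\lambda\le C(1+|W_i|^2+c_i)$.

\vip
The two families will play the same role. For $U\in\{V,W\}$, write $dU_i=\beta^U_idt+s^U_idB_i$ and
$A^U_i=(s^U_i)^2$. Each $A^U_i$ satisfies \eqref{half}. Close encounters are measured by
\[
D^U_i=\frac{\Tr A^U_i}N\sum_{j\ne i}|U_i-U_j|_\eta^\gamma\,\indiq_{\{|U_i-U_j|_\eta\le1\}},\qquad D_i=D^V_i+D^W_i .
\]
For $t<\tau$ and $U\in\{V,W\}$, we deduce from \eqref{trace} and Lemma \ref{ker}-(i)-(iii) that
\begin{gather}
\frac1N\sum_j\jp{U_j}^\lambda\le C,\qquad\kappa\le\Tr A^U_i\le C\jp{U_i}^\lambda,\label{b1}\\
\frac1N\sum_{j\ne i}|U_i-U_j|_\eta^\gamma\le1+\frac{D^U_i}\kappa,\qquad
|\beta^U_i|^2\le C\big(J_t+\jp{U_i}^\lambda+D^U_i\big).\label{b2}
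\end{gather}
For the bound on $\beta^V_i$, we used Jensen's inequality and $b_\eta(0)=0$. By It\^o's formula and \eqref{cost},
\begin{equation}\label{G}
\cL c_i\le CG_i,\qquad\text{where}\quad G_i=|\nabla c(Z_i)|\,|\beta^V_i-\beta^W_i|+\|s^V_i-s^W_i\|^2 .
\end{equation}

\begin{lem}\label{drift}
For $t<\tau$, we have $\bar G\le C(J_t\bar c+\overline{cD}+e)$.
\end{lem}

\begin{proof}
Put $k_{ij}=1+|V_i-V_j|_\eta^\gamma+|W_i-W_j|_\eta^\gamma$, and note that $(V_i-V_j)-(W_i-W_j)=Z_i-Z_j$.
We apply Lemma \ref{sqrt}-(ii), with $m$ the product of the uniform law of $j\in\{1,\dots,N\}$ and of
$\phi_\eta(u)du$, and then Lemma \ref{ker}-(ii). The term $j=i$ vanishes, and we find
\begin{align*}
&|\nabla c(Z_i)|\,|b_\eta(\mu_t,V_i)-b_\eta(\nu_t,W_i)|+\|\sigma_\eta(\mu_t,V_i)-\sigma_\eta(\nu_t,W_i)\|^2\\
&\qquad\le\frac CN\sum_{j\ne i}k_{ij}\Big(|\nabla c(Z_i)||Z_i-Z_j|+\min\{|Z_i-Z_j|^2,|Z_i-Z_j|^\lambda\}\Big)\\
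&\qquad\le\frac CN\sum_{j\ne i}k_{ij}(c_i+c_j).
\end{align*}
The last line uses $\lambda\le p$ and \eqref{cost}. Since $k_{ij}=k_{ji}$, \eqref{b2} shows that the average over
$i$ is at most $C(\bar c+\overline{cD})$. It remains to replace $b_\eta(\nu_t,W_i)$ and $\sigma_\eta(\nu_t,W_i)$
by $\beta^W_i$ and $s^W_i$. As $|\nabla c(Z_i)|\,x\le CJ_tc_i+J_t^{-1}x^2$ for all $x\ge0$, this costs
$C(J_t\bar c+e)$ on average.
\end{proof}

\section{The weight and the main estimate}\label{secw}

We now remove the singular term $\overline{cD}$.

\subsection{A radial barrier}
Let $\theta=\lambda/2\in(0,1)$ and
\[
\psi(z)=\big(1-|z|_\eta^\theta\big)_+^3 .
\]
This function is even, of class $C^2$ and valued in $[0,1]$.

\begin{lem}\label{barrier}
We have $|\nabla\psi(z)|^2\le9|z|_\eta^\gamma\indiq_{\{|z|_\eta\le1\}}$. For each $\Lambda>0$, there is $C_\Lambda>0$
such that for all $z\in\rd$ and all symmetric $A$ satisfying \eqref{half},
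\[
\tfrac12A:D^2\psi(z)\le\Tr A\,\big(C_\Lambda-\Lambda|z|_\eta^\gamma\big)\indiq_{\{|z|_\eta\le1\}}.
\]
\end{lem}

\begin{proof}
Write $r=|z|_\eta$ and $\psi=F(r)$, where $F(r)=(1-r^\theta)_+^3$ is convex and nonincreasing. All the derivatives
vanish for $r\ge1$, so let $r<1$. We have $|\nabla\psi|\le|F'|\le3r^{\theta-1}$ and $2\theta-2=\gamma$, which
proves the first claim. Next, $F''-F'/r\ge0$, and $z\cdot Az\le\frac12r^2\Tr A$ by \eqref{half}. Thus
\begin{align*}
A:D^2\psi&=\frac{F'}r\Tr A+\Big(F''-\frac{F'}r\Big)\frac{z\cdot Az}{r^2}\\
&\le\frac{\Tr A}2\Big(F''+\frac{F'}r\Big)=-\frac{3\theta^2}2\,r^{\theta-2}(1-r^\theta)(1-3r^\theta)\Tr A .
\end{align*}
Since $\theta-2<\gamma$, the function $\Lambda r^\gamma-\frac34\theta^2r^{\theta-2}(1-r^\theta)(1-3r^\theta)$ is
bounded above on $(0,1]$.
\end{proof}

\subsection{The weight}
For $U\in\{V,W\}$, set $\psi^U_i=N^{-1}\sum_{j\ne i}\psi(U_i-U_j)$. The weight of particle $i$ is
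\[
w_i=1+\psi^V_i+\bar\psi^V+\psi^W_i+\bar\psi^W\in[1,5].
\]
We write $dw_i=\cL w_i\,dt+\sum_kg_{ik}\cdot dB_k$.

\begin{lem}\label{weight}
For every $\Lambda>0$, all $i$ and $t<\tau$,
\[
\cL w_i\le C_\Lambda J_t-\Lambda D_i\qquad\text{and}\qquad|g_{ii}|^2\le CD_i .
\]
\end{lem}

\begin{proof}
Fix $U\in\{V,W\}$ and drop this superscript in Steps 1 and 2, so that $D_i$ stands there for $D_i^U$. Put
$U_{ij}=U_i-U_j$ and $\chi_{ij}=\indiq_{\{|U_{ij}|_\eta\le1\}}$.

\vip
{\it Step 1.} For $j\ne i$, the Brownian motions $B_i$ and $B_j$ are independent. By It\^o's formula and Lemma
\ref{barrier}, discarding the nonpositive terms $-\Lambda|U_{ij}|_\eta^\gamma\chi_{ij}\Tr A_j$,
\begin{align*}
\cL\psi_i&=\frac1N\sum_{j\ne i}\Big(\nabla\psi(U_{ij})\cdot(\beta_i-\beta_j)+\frac12(A_i+A_j):D^2\psi(U_{ij})\Big)\\
&\le\frac1N\sum_{j\ne i}\chi_{ij}\Big(9|U_{ij}|_\eta^\gamma+|\beta_i|^2+|\beta_j|^2+C_\Lambda(\Tr A_i+\Tr A_j)\Big)
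-\Lambda D_i .
\end{align*}
We insert \eqref{b1} and \eqref{b2}. Large velocities do no harm: $\chi_{ij}\jp{U_i}^\lambda\le4\jp{U_j}^\lambda$,
and the average of this over $j$ is bounded by \eqref{b1}. Recalling that $J_t\ge1$, we obtain
\[
\cL\psi_i\le C_\Lambda J_t+C_0(D_i+\bar D)-\Lambda D_i,
\]
where $C_0$ does not depend on $\Lambda$.

\vip
{\it Step 2.} Adding to this inequality its average over $i$, we get
\[
\cL(\psi_i+\bar\psi)\le2C_\Lambda J_t+(C_0-\Lambda)D_i+(3C_0-\Lambda)\bar D .
\]
The first claim follows, on replacing $\Lambda$ by $\Lambda+3C_0$ and summing over $U\in\{V,W\}$.

\vip
{\it Step 3.} Since $\nabla\psi$ is odd,
\[
g_{ii}=\Big(1+\frac2N\Big)\sum_{U\in\{V,W\}}\frac1N\sum_{j\ne i}s^U_i\nabla\psi(U_i-U_j).
\]
The second claim follows from Jensen's inequality, $|s^U_ix|^2\le|x|^2\Tr A^U_i$ and Lemma \ref{barrier}.
\end{proof}

\subsection{The main estimate}

\begin{prop}\label{key}
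Set $\cE_N=\E[\cW_p^p(\mu_0,\nu_0)]+\eta^2+N^{-\alpha}$. Then
\[
\sup_{t\in[0,T]}\E[\bar c(t\land\tau)]+\E\Big[\int_0^\tau\bar G\,dt\Big]\le C\cE_N
\qquad\text{and}\qquad\Pr(\tau<T)\le\Pr(\Omega_N^c)+C\cE_N .
\]
\end{prop}

\begin{proof}
Let $\Phi=\overline{cw}$, so that $\bar c\le\Phi\le5\bar c$. The martingale part of $c_i$ involves only $B_i$.
Hence
\[
\cL(c_iw_i)=w_i\cL c_i+c_i\cL w_i+\nabla c(Z_i)\cdot(s^V_i-s^W_i)g_{ii}.
\]
Let $t<\tau$. The last term is at most $\|s^V_i-s^W_i\|^2+|\nabla c(Z_i)|^2|g_{ii}|^2\le G_i+Cc_iD_i$, by
\eqref{cost} and Lemma \ref{weight}. Using \eqref{G} and Lemma \ref{weight} for the other two terms,
\[
\cL(c_iw_i)+G_i\le CG_i+C_\Lambda J_tc_i+(C-\Lambda)c_iD_i .
\]
We average over $i$ and apply Lemma \ref{drift}. This gives
\[
\cL\Phi+\bar G\le C_\Lambda J_t\bar c+C_1e+(C_1-\Lambda)\overline{cD},
\]
where $C_1$ does not depend on $\Lambda$. With $\Lambda=C_1$, the singular term disappears:
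\[
\cL\Phi+\bar G\le C_2(J_t\Phi+e)\qquad\text{for }t<\tau .
\]
Put $I_t=\exp(-C_2\int_0^tJ_sds)$, which lies in $[1/C,1]$ by \eqref{H}. There is a local martingale $M$,
starting from $0$, such that
\[
I_{t\land\tau}\Phi(t\land\tau)+\int_0^{t\land\tau}I_s\bar G\,ds\le\Phi(0)+C_2\int_0^Te(s)\,ds+M_t .
\]
The left side is nonnegative. Localization, Fatou's lemma and Lemma \ref{lln}-(ii) yield the first bound.
For the second one, note that $\bar c(\tau)\ge\delta$ on $\Omega_N\cap\{\tau<T\}$, and apply Markov's inequality.
\end{proof}

\section{Proofs of the main results}\label{secend}

\subsection{Chaos without rate}

\begin{proof}[Proof of Theorem \ref{main}]
Recall that $p=2+\gamma/2\in(1,2)$.

\vip
{\it Step 1.} We check that $\cE_N\to0$. For $L\ge1$, we have $|z|^p\le L^p(1\land|z|)+L^{p-2}|z|^2$, whence
\[
\cW_p^p(\mu_0,\nu_0)\le L^pd(\mu_0,\nu_0)+2L^{p-2}\big(m_2(\mu_0)+m_2(\nu_0)\big).
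\]
Both $\mu_0$ and $\nu_0$ tend weakly to $f_0$ in probability, and their expected second moments are bounded. It
suffices to let $N\to\infty$ and then $L\to\infty$. By Proposition \ref{key} and Lemma \ref{lln}-(i), we also have
$\Pr(\tau<T)\to0$.

\vip
{\it Step 2.} Let $x\in(0,1)$. We stop the nonnegative process $c_i$ at $\tau$ or at the first time $|Z_i|\ge x$,
whichever comes first. Since $c(z)\ge x^2/C$ for $|z|\ge x$, \eqref{G} and Fatou's lemma give
\[
x^2\Pr\Big(\sup_{[0,\tau]}|Z_i|\ge x\Big)\le C\,\E\Big[c_i(0)+\int_0^\tau G_i\,dt\Big].
\]
We average over $i$ and use Proposition \ref{key}. With $Q^N=N^{-1}\sum_i\delta_{V_i}$, we find
\[
\E[d_T(Q^N,P^N)]\le\frac1N\sum_i\E\Big[1\land\sup_{[0,T]}|Z_i|\Big]\le x+\Pr(\tau<T)+Cx^{-2}\cE_N .
\]
By Step 1, the left side tends to $0$. Together with Lemma \ref{lln}-(i), this shows that $d_T(Q^N,Q)\to0$ in
probability. As $T$ is arbitrary, the trajectories are $Q$-chaotic. The last claim follows from
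$\sup_{[0,T]}d(\mu^N_t,f_t)\le d_T(Q^N,Q)$.
\end{proof}

\subsection{Chaos with rate}

\begin{proof}[Proof of Theorem \ref{rate}]
Now $c(z)=|z|^2$ and $\alpha=1/2$. By \cite[Theorem 1]{FGu}, the empirical measure of $N$ independent variables
with law $g\in\cP(\rd)$ has expected squared $\cW_2$-distance to $g$ at most $C_qm_q(g)^{2/q}N^{-1/2}$, for $q>4$.
With Lemma \ref{nl}-(ii), this gives $\E[\cW_2^2(\nu_t,f_t)]\le CN^{-1/2}$ on $[0,T]$. In particular,
\[
\cE_N\le C\big(\E[\cW_2^2(\mu_0,f_0)]+N^{-1/2}+\eta^2\big).
\]
Since $\cW_2^2(\mu_t,\nu_t)\le\bar c(t)$, it suffices to show that $\E[\bar c(t)]\le C\cE_N$. By Proposition
\ref{key}, we only have to bound $\E[\bar c(t)\indiq_{\{\tau<t\}}]$.

\vip
Let $Y_t=1+m_2(\mu_t)$. Since $b_\eta$ is odd, Lemma \ref{ker}-(i) gives, at all times,
\[
\cL Y=\frac1{N^2}\sum_{i,j}\big((V_i-V_j)\cdot b_\eta(V_i-V_j)+\Tr a_\eta(V_i-V_j)\big)\le CY .
\]
So $e^{-Ct}Y_t$ is a nonnegative supermartingale, and
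$\E[Y_t\indiq_{\{\tau<t\}}]\le C\E[Y_\tau\indiq_{\{\tau<t\}}]$. Moreover, $\bar c(t)\le2Y_t+2S$ and
$Y_\tau\le1+2\bar c(\tau)+2S$. Therefore
\begin{align*}
\E[\bar c(t)\indiq_{\{\tau<t\}}]&\le C\,\E[\bar c(\tau)]+C\,\E[(1+S)\indiq_{\{\tau<T\}}]\\
&\le C\big(\E[\bar c(\tau)]+\Pr(\tau<T)+\E[|S-\E[S]|]\big).
\end{align*}
This is at most $C\cE_N$, by Proposition \ref{key} and Lemma \ref{lln}-(i).
\end{proof}

\end{document}
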